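\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{fact}[lemma]{Fact}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\flo}[1]{\lfloor #1\rfloor}

\begin{document}

\title{Toom rules with intermediate relaxation times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A noisy cellular automaton in a finite space eventually forgets its
initial configuration.  G\'acs asked whether the time this takes can
grow with the size $n$ of the space at a rate that is neither bounded
nor exponential.  We show that in three dimensions it can grow at any
rate $nh(n)$, where $h$ is nondecreasing and computable in linear time:
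for example as $n$, as $n^{3/2}$, or as $n2^{\sqrt n}$.  The examples
tolerate every sufficiently small perturbation.  One of them is
non-ergodic in the infinite space, although it has a uniform spectral
gap on all large tori.  The main tool is the thickening variant $R^+$
of Toom's rule.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Noisy cellular automata}

Let $\bS$ be a finite set of {\em symbols}.  Our space $\bW$ is either
the lattice $\bZ^3$ or the torus $\bZ_n^3$, with $n\ge5$.  A {\em
configuration} $x$ puts a symbol $x[u]$ on each site $u$.  A {\em rule}
computes the next symbol of each site from the contents of the
$5\times5\times5$ cube centered there, in the same way at all sites.
In a {\em probabilistic} automaton the cube determines only a
distribution, from which the site draws its next symbol independently
of the other sites.  The automaton is {\em noisy} if all these
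transition probabilities are positive.  It is an {\em
$\eps$-perturbation} of a rule $M$ if the symbol prescribed by $M$
always has probability at least $1-\eps$.

On a torus, a noisy automaton loses all information about its initial
configuration, and we can ask how soon.  Let $A$ be a nonempty finite
set of sites.  Start the automaton from two configurations, and compare
the distributions of the patterns seen on $A$ at time $t$.  Let
$d_A(t)$ be the largest total variation distance obtainable in this
way.  It is nonincreasing in $t$ and nondecreasing in $A$.  The {\em
relaxation time} $r(n,A)$ is the first $t$ with $d_A(t)\le1/2$ in the
space $\bZ_n^3$.  Thus $r(n,\{0\})$ tells how long a single site
remembers, while $r(n,\bW)$ is the mixing time of the whole Markov
chain.

There is one simple restriction on the growth of the relaxation time.

\begin{fact}\label{f:gap}
Fix a noisy automaton and a finite set $A$ of diameter $a$.  Then
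$r(n,A)$ is either bounded, or at least $(n-a)/4$ for all $n$.
\end{fact}

\begin{proof}
While $4t+a<n$, the sites that can influence $A$ in $t$ steps do not
reach around the torus.  Therefore $d_A(t)$ has the same value as in
$\bZ^3$.  If this value is at most $1/2$ for some $t$ then the first
alternative holds, and otherwise the second.
\end{proof}

\subsection{The growth of the relaxation time}

The best known instance of the second alternative comes from Toom's
rule $R$, in which each site of a plane takes a majority vote with its
northern and eastern neighbors.  In an infinite plane, small
perturbations of $R$ keep a bit forever \cite{Toom80}, and on a torus
they keep it for a time exponential in $n$ \cite{BermanSimon}.  Toom's
survey \cite{Toom95} discusses non-ergodicity of infinite systems
together with slow convergence of finite ones.

In \cite[Section 1.3]{Gacs01}, G\'acs observes that bounded and
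exponential growth appear to be the only behaviors met so far.  He
poses the problem of finding automata with intermediate growth rates,
and suggests that his hierarchical construction may supply them.  We
know of no such example in the literature.

The present paper solves the problem, in three dimensions and without a
hierarchy.  For every nondecreasing function $h$ that is computable in
linear time, in a sense made precise below, we give a rule all of whose
small perturbations have relaxation time of order $nh(n)$.  The order
is the same whether one site or the whole torus is observed.  The rates
obtained include
\[
  n,\qquad n\log n,\qquad n^{\alpha}\ \ (\alpha>1),\qquad
  n2^{n^{\gamma}}\ \ (0<\gamma<1),
\]
with rational $\alpha,\gamma$.  By Fact~\ref{f:gap}, the first of these
is the slowest unbounded rate possible for a fixed set $A$.  The rule
that achieves it has a spectral gap independent of $n$, and yet it has
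several invariant measures in the infinite space.  So a phase
transition need not show itself in slow convergence under periodic
boundary conditions.

Two other kinds of intermediate behavior should be distinguished from
this one.  At the critical point, the two-dimensional stochastic Ising
model has polynomial mixing time \cite{LubetzkySly}.  But this needs an
exact tuning of the temperature, and a fixed set of sites still relaxes
in bounded time.  Also, convergence times are much easier to program if
transitions may be forbidden.  Tilings are used in \cite{Undec} to show
that rapid mixing is undecidable for local dissipative systems with a
uniform spectral gap; the statement there does not require positive
transition probabilities or resistance to noise.

\subsection{Forgetting on schedule}

Our plan is to take a deterministic one-dimensional rule $D$ that
erases every configuration of a ring within a prescribed time, and to
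protect it from noise.  G\'acs and Reif \cite{GacsReif} showed how to
do the protecting: repeat each symbol over a whole plane, and apply
Toom's rule in the planes.  Kari \cite{Kari92} obtained from aperiodic
tiles a rule that erases all periodic configurations, but not all
configurations.  Mi\c{e}kisz and Taati \cite{MiekiszTaati} combined the
two constructions to get non-periodic Gibbs states, and theirs is the
construction closest to ours.

These results concern initial configurations that are constant in each
plane.  For an upper bound on the relaxation time we must deal with
{\em all} initial configurations.  A plane may start out divided into
stripes of different symbols that wind around the torus.  Toom's rule
does not remove such stripes, and it is then unclear what, if anything,
is being simulated.  The lack of a description of the other evolutions
of the stacked automaton is also noted in \cite{MiekiszTaati}.

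The remedy comes from G\'acs's paper \cite{GacsThick}.  It studies the
rule $R^+$ of \cite{Gacs89}, which consists of two steps of $R$
followed by one step of an inflation $Q$.  Under $R^+$ small sets still
disappear, but the connections between large sets get thicker: the
steps $R$ essentially preserve thickness, and the step $Q$ adds to it.
We apply this idea to the walls of blank symbols that separate
different symbols in a plane.  The thickness of such a wall is simply
the distance between its two sides.  It is easier to follow than the
thickness defined by cuts in \cite{GacsThick}, and we can show that it
grows even in the presence of faults.  On a torus there is soon no room
for a wall.  From that time on, each plane has just one meaningful
symbol, and the ring of these symbols is erased no later than it would
be under $D$.

The paper is self-contained.  The proof of Lemma~\ref{l:toom} is a
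version of Toom's argument \cite{Toom80}, in the form given to it in
\cite{BermanSimon,GacsProof}.  The exclusion of periods by averaging
over balanced sequences, used in Section~\ref{s:life}, is an idea we
take from Kari \cite{Kari96}.

\section{Some definitions}

\subsection{Planes and triangles}

We write a site as $(p,z)$, with $p\in\bZ^2$.  The sites with the same
$z$ form a {\em plane}.  Let
\[
  e_1=(0,0),\quad e_2=(1,0),\quad e_3=(0,1).
\]
The six vectors $e_i-e_j$ with $i\ne j$ define the edges of a
triangular lattice $\G$.  Distances within a plane are measured in
$\G$.  Let
\[
  \Delta=\{\,e_i+e_j : 1\le i,j\le3\,\}.
\]
This is a triangle of six points, any two of which are at distance at
most 2.  The linear functions
\[
  L_1(\xi,\eta)=-\xi,\quad L_2(\xi,\eta)=-\eta,\quad
  L_3(\xi,\eta)=\xi+\eta
\]
have sum 0, and each of them varies by at most 2 on $\Delta$.

For $E\subset\bZ^2$, let $R(E)$ be the set of those $p$ for which at
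least two of the points $p+e_i$ are in $E$.  Let $Q(E)$ be the set of
those $p$ for which at least one of the points $p-e_i$ is in $E$.  Then
$R^+=QR^2$.

\subsection{The rule}

Suppose that $\bS$ has a special symbol $*$, the {\em blank}.  By a
{\em line rule} we mean a one-dimensional rule
\[
  D(y)[z]=f(y[z-1],y[z],y[z+1])
\]
in which $f$ is blank whenever one of its arguments is.  Its {\em
lifetime} $\lambda(n)$ is the first $t$ such that $D^t(y)$ is entirely
blank for every configuration $y$ of the ring $\bZ_n$.  A configuration
$y$ of $\bZ$ is {\em immortal} if no $D^t(y)$ contains a blank.

Let us extend $R$ and $Q$ to configurations, letting them act in each
plane separately.
\begin{itemize}
\item $R(x)[p,z]$ is the symbol that occurs at least twice among the
three values $x[p+e_i,z]$.  If there is none then it is blank.
\item $Q(x)[p,z]$ is the common value of the three symbols
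$x[p-e_i,z]$.  If they are not all equal then it is blank.
\end{itemize}
With only one non-blank symbol, these are the earlier operations,
applied to the set of blanks.  Letting $D$ act along each line
$p=\text{const}$, we define our three-dimensional rule by
\[
  M=DQR^2 .
\]
It depends only on the $5\times5\times5$ cube.

\begin{lemma}\label{l:meet}
Let $x,x'$ be two configurations of a plane.  Suppose that
$R^2(x)[q]=s$ and $R^2(x')[q']=s'$, where $s,s'$ are not blank.  Then
there is a $w\in\Delta$ with $x[q+w]=s$ and $x'[q'+w]=s'$.
\end{lemma}

\begin{proof}
Two majorities of the set $\{1,2,3\}$ have a common element.  Hence
there is an $i$ with $R(x)[q+e_i]=s$ and $R(x')[q'+e_i]=s'$.  Apply the
same observation once more.
\end{proof}

\subsection{Faults and damage}

A {\em point} is a pair consisting of a site and a time $t\ge0$.  Two
points are {\em adjacent} if their times differ by at most 1 and each
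of their space coordinates by at most 2.  So each point is adjacent to
at most 375 points, itself included.  The {\em parents} of a point are
the adjacent points of the preceding time.

An $\eps$-perturbation of $M$ can be run as follows.  Each point with
$t\ge1$ is declared a {\em fault} with probability $\eps$,
independently.  At the other points we apply $M$.  At a fault we draw
the symbol from the remaining part of the transition probability, using
an independent uniform random variable attached to the point.  The same
random choices serve all initial configurations.  An evolution
$x_0,x_1,\ldots$ on the torus will always be viewed as a periodic
evolution on $\bZ^3$, with a periodic set of faults.

Let us define the set $E_t^z\subset\bZ^2$ of {\em damaged} places in
plane $z$ at time $t$.  We put $E_0^z=\emptyset$, and let $E_{t+1}^z$
consist of the places of the faults of this plane at time $t+1$,
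together with
\[
  R^+(E_t^{z-1})\cup R^+(E_t^z)\cup R^+(E_t^{z+1}).
\]
Damage depends only on the faults, not on the initial configuration.  A
point is {\em live} if it is neither damaged nor blank.  It is {\em
exposed} if one of its parents is damaged.

A {\em descent} of length $k$ is a sequence of points $v_0,\ldots,v_k$
in which $v_{j+1}$ is a parent of $v_j$.  We call it {\em bad} if at
least $k/8$ of the points $v_0,\ldots,v_{k-1}$ are exposed.

\section{The main result}

\subsection{Prescribed relaxation times}

Let $h$ be an integer function with $1\le h(m)<2^m$.  We call it {\em
constructible} if there are an integer $c$ and a one-dimensional
nearest-neighbor automaton $B$ as follows.  Each state of $B$ carries
an output bit.  There is a {\em start} state, and there is a {\em
sleeping} state, which a cell can leave only when it has a left
neighbor that is awake.  We run $B$ on a row of $m$ cells, whose end
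cells know that they are at the ends.  Initially the first cell is in
the start state and the others sleep.  From time $cm$ on, the output
bits must form the binary expansion of $h(m)$, lowest digit first.

The constant 1 is constructible.  A row of cells can count itself in
binary in linear time.  It can then carry out any computation on the
result that takes time polynomial in $\log m$, and it can mark the cell
with a given binary index.  Therefore the functions $\flo{\log m}$,
$\flo{m^\alpha}$ and $2^{\flo{m^\gamma}}$, with rational $\alpha>0$ and
$0<\gamma<1$, are constructible after finitely many values are replaced
by 1.

Throughout the paper we assume
\[
  \eps\le10^{-350}.
\]

\begin{theorem}[Main theorem]\label{t:main}
Let $h$ be nondecreasing and constructible.  There are a
three-dimensional rule $M$ and constants $C,n_0$ such that the
following holds for every $\eps$-perturbation of $M$, in particular for
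every noisy one.
\begin{itemize}
\item[(a)] For $n\ge n_0$ and every nonempty $A\subset\bZ_n^3$, we have
\[
   nh(n)\le r(n,A)\le Cnh(n).
\]
\item[(b)] In $\bZ^3$ there are at least two invariant measures.
\item[(c)] If $h=1$ and $n\ge n_0$ then the transition matrix on
$\bZ_n^3$ has a unique invariant measure, and all its eigenvalues
different from 1 have absolute value at most $2^{-1/C}$.
\end{itemize}
\end{theorem}

\subsection{Outline of the proof}

Let
\[
  \beta(n,t)=40\,n^3(t+1)\,3^{-n}.
\]
Our first auxiliary theorem, proved in
Sections~\ref{s:walls}--\ref{s:sim}, says that the noisy automaton
remembers for almost exactly as long as the line rule does.

\begin{theorem}\label{t:sim}
Let $D$ be a line rule with lifetime $\lambda$, and consider an
$\eps$-perturbation of $M=DQR^2$.
\begin{itemize}
\item[(a)] On $\bZ_n^3$, if $t<\lambda(n)$ then
$d_{\{0\}}(t)\ge0.97-2\beta(n,t)$.
\item[(b)] On $\bZ_n^3$, if $\lambda(n)$ is finite and
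$T=\lambda(n)+3n$ then $d_{\bW}(T)\le\beta(n,T)$.
\item[(c)] If $D$ has an immortal configuration then in $\bZ^3$ there
are at least two invariant measures.
\end{itemize}
\end{theorem}

The second one, proved in Section~\ref{s:life}, involves no
probability.

\begin{theorem}\label{t:life}
Let $h$ be nondecreasing and constructible.  There are a line rule with
an immortal configuration and a constant $C'$ such that
\[
  nh(n)\le\lambda(n)\le C'nh(n).
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t:main}]
Take $D$ from Theorem~\ref{t:life}.  Let $C=C'+3$ and
$T=\lambda(n)+3n$.  Since $T\le Cn2^n$, the number $\beta(n,T)$ tends
to 0.  For large $n$, Theorem~\ref{t:sim} therefore gives
\[
  \lambda(n)\le r(n,\{0\})\le r(n,A)\le r(n,\bW)\le\lambda(n)+3n.
\]
This proves (a), and (b) is contained in Theorem~\ref{t:sim}.

If $h=1$ then $T\le Cn$, and $d_{\bW}(T)\le2^{-n}$ for large $n$.  In
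particular, the invariant measure is unique.  Let $P$ be the transition
matrix, and let $P\psi=\mu\psi$ with $\mu\ne1$ and $\psi\ne0$.  Then
$\psi$ is not constant.  Applying $P^T$ multiplies the diameter of the
range of a function by at most $d_{\bW}(T)$.  Hence
$|\mu|^T\le2^{-n}$, and $|\mu|\le2^{-1/C}$.
\end{proof}

\section{The effect of inflation on walls}\label{s:walls}

In this section the faults and the evolution $x_0,x_1,\ldots$ are
fixed, and the initial configuration is arbitrary.  An undamaged point
$(p,z,t+1)$ is not a fault.  Its symbol is therefore
$f(s_{z-1},s_z,s_{z+1})$, where
\[
  s_{z'}=QR^2(x_t)[p,z'].
\]
We call $s_{z'}$ its {\em input} from plane $z'$.

\begin{lemma}\label{l:input}
Let $v=(p,z,t+1)$ be undamaged, and let $s$ be its input from plane
$z'$.
\begin{itemize}
\item[(a)] If all undamaged points of plane $z'$ at time $t$ have the
same symbol then this symbol is $s$.
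\item[(b)] Suppose that $v$ is live, and let $q$ be any one of the
places $p-e_i$.  Then $s$ is not blank, $R^2(x_t)[q,z']=s$, and there
is a $w\in\Delta$ for which $(q+w,z',t)$ is live and has the symbol
$s$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $E=E_t^{z'}$.  Since $v$ is undamaged, none of the places $p-e_i$
is in $R^2(E)$.

Proof of (a).  If a configuration of the plane is equal to some symbol
outside a set $F$ then its image under $R$ is equal to that symbol
outside $R(F)$.  Using this twice, we find that $R^2(x_t)$ has the
common symbol at all three places $p-e_i$.

Proof of (b).  The inputs of a non-blank point are not blank, so the
definition of $Q$ gives $R^2(x_t)[q,z']=s$.  Let $x'$ be the
configuration that writes one non-blank symbol on $E$ and another one,
$s'$, outside $E$.  Then $R^2(x')[q]=s'$, and we can apply
Lemma~\ref{l:meet} with $q'=q$.
\end{proof}

Let us call two live points a {\em conflict} if they lie in the same
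plane at the same time and have different symbols.  The {\em width} of
the conflict is their distance, which is at least 1.  The next lemma is
our form of the thickening property.  It is stated backward in time.

\begin{lemma}\label{l:step}
Let $v,v'$ be a conflict of width $d$ at time $t+1$.  Then a parent of
$v$ and a parent of $v'$ form a conflict of width at most $d+1$.  If
neither $v$ nor $v'$ is exposed then this width can be made $d-1$.
\end{lemma}

\begin{proof}
Let $v=(p,z,t+1)$ and $v'=(p',z,t+1)$.  Their symbols differ, hence
there is a plane $z'$ from which they have different inputs $s,s'$.

The inflation lets us move the two places closer.  Indeed, every edge
of $\G$ has the form $e_i-e_j$, so we can choose $q=p-e_i$ and
$q'=p'-e_j$ at distance $d-1$.  By Lemma~\ref{l:input}~(b), plane $z'$
has at time $t$ a live point with symbol $s$ in $q+\Delta$, and one
with symbol $s'$ in $q'+\Delta$.  They are parents of $v$ and $v'$, and
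their distance is at most $(d-1)+2$.

Suppose now that neither $v$ nor $v'$ is exposed.  Then the two
triangles contain no damage.  We have $R^2(x_t)[q,z']=s$ and
$R^2(x_t)[q',z']=s'$.  By Lemma~\ref{l:meet}, the symbols $s,s'$ are
found at $q+w$ and $q'+w$ for the same $w\in\Delta$.  These two points
are live, and their distance is $d-1$.
\end{proof}

Without faults, it follows that every conflict at time $t$ is wider
than $t$.  In general we have the following.

\begin{theorem}\label{t:wall}
Suppose that there is a conflict of width $d$ at time $t$, and that
$2d\le k\le t$.  Then one of its two points begins a bad descent of
length $k$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{l:step} $k$ times.  This gives two descents.  Let $b$
be the number of steps in which at least one of the two current points
was exposed.  The last conflict has positive width, hence
\[
  0<d-(k-b)+b .
\]
So $b>(k-d)/2\ge k/4$, and one of the two descents accounts for at
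least half of these steps.
\end{proof}

\section{The effect of faults}\label{s:faults}

\subsection{Explaining the damage}

The rule $R^+$ shrinks triangles in spite of the inflation.  As a
consequence, damage can always be traced to a proportionate number of
faults.  Connectedness of sets of points refers to adjacency.

\begin{lemma}\label{l:toom}
Every damaged point $v$ belongs to a connected set of points, none of
them later than $v$, that contains $m\ge1$ faults and has at most
$7m-6$ elements.
\end{lemma}

\begin{proof}
We apply the functions $L_i$ to a point $(p,z,t)$ by applying them to
$p$.  Let $v=(p,z,t)$ be damaged but not a fault.  Then there are a
plane $z'$ with $|z'-z|\le1$, and a place $q$ among the $p-e_j$, such
that $q\in R^2(E_{t-1}^{z'})$.  Among any two of the vectors $e_j$
there is one with $L_1=0$, one with $L_2=0$ and one with $L_3=1$.  Use
this twice, and note that $L_1(q)\ge L_1(p)$, $L_2(q)\ge L_2(p)$ and
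$L_3(q)\ge L_3(p)-1$.  We obtain damaged parents
$c_1(v),c_2(v),c_3(v)$ of $v$, all in the triangle $q+\Delta$ of plane
$z'$, with
\begin{equation}\label{e:excuse}
\begin{gathered}
  L_1(c_1(v))\ge L_1(v),\qquad L_2(c_2(v))\ge L_2(v),\\
  L_3(c_3(v))\ge L_3(v)+1 .
\end{gathered}
\end{equation}
Let us fix these parents and call them the {\em excuses} of $v$.  A
fault has no excuses.

Consider the graph on the damaged points of times $\le t$ in which each
point is joined to its excuses.  The points of time $t$ in one
component of this graph form a {\em cluster}, and the component is the
{\em past} of the cluster.  Different clusters of time $t$ have
disjoint pasts.  A fault of time $t$ is a cluster by itself.

We prove the following statement by induction on $t$.
\begin{quote}
Let $u_1,u_2,u_3$ be points of a cluster $K$, not necessarily distinct.
Call them {\em poles}, and put $\sigma=\sum_iL_i(u_i)$.  Then the past
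of $K$ has a connected subset $V$ containing the poles, with $m\ge1$
faults and $|V|\le7m-6-3\sigma$.
\end{quote}
The lemma is the case $u_1=u_2=u_3=v$, in which $\sigma=0$.

If $K$ is a fault then we take $V=K$.  Otherwise $K$ contains no
faults.  Let $w_i=c_i(u_i)$.  A pair of excuses of the same point of
$K$ will be called a {\em link}.  The clusters of time $t-1$ that
contain excuses of points of $K$ are connected to each other by links.
To see this, take a path in the past of $K$ between two points of $K$,
and cut it at its points of time $t$.  Each piece begins and ends in a
single cluster of time $t-1$.

Choose a minimal tree of these clusters and links that contains the
clusters of $w_1,w_2,w_3$.  Let it have the clusters $K_1,\ldots,K_k$,
and therefore $k-1$ links.  We give each $K_j$ three poles.  Its $i$th
pole is $w_i$ if $w_i\in K_j$.  Otherwise, it is the endpoint in $K_j$
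of the first link on the way from $K_j$ to $w_i$.  Let $\sigma_j$ be
the value of $\sigma$ for these poles.

For each $i$, each link supplies exactly one $i$th pole, namely its
endpoint on the side away from $w_i$.  By minimality, there is some
$w_i$ on both sides of the link.  Hence one endpoint $a$ is used for
one index $i$, and the other endpoint $a'$ for the other two.  Since
$L_1+L_2+L_3=0$, the link contributes $L_i(a)-L_i(a')\ge-2$ to
$\sum_j\sigma_j$.  Together with \eqref{e:excuse}, this gives
\[
  \sum_j\sigma_j\ge\sum_iL_i(w_i)-2(k-1)\ge\sigma+1-2(k-1).
\]

Let $V_j$ be the set given by the inductive assumption for $K_j$, with
$m_j$ faults.  Let $V$ be the union of the $V_j$ and $\{u_1,u_2,u_3\}$.
It is connected, since the two endpoints of each link are adjacent
poles, and $u_i$ is adjacent to the pole $w_i$.  The sets $V_j$ are
disjoint, so $V$ contains $m=\sum_jm_j$ faults.  Finally,
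\[
  |V|\le3+7m-6k-3\bigl(\sigma+1-2(k-1)\bigr)=7m-6-3\sigma. \qedhere
\]
\end{proof}

\subsection{Dense walks}

A {\em walk} of size $N$ is a sequence of $N$ points in which
consecutive ones are adjacent.  It is {\em dense} if it visits at least
$N/70$ different faults.  A connected set of $j$ points can be
traversed, from any of its points and back, in $2(j-1)$ steps.  So
Lemma~\ref{l:toom} shows that each damaged point begins a dense walk
that never rises above its own time.

\begin{lemma}\label{l:descent}
If there is a bad descent of length $k\ge1$ beginning at time $t$ then
there is a dense walk of size at least $k$, using only times $\le t$.
\end{lemma}

\begin{proof}
Let $v_j$ be an exposed point of the descent, of time $t_j$.  Apply
Lemma~\ref{l:toom} to a damaged parent of $v_j$.  We get a closed walk
from $v_j$, of fewer than $14m_j$ steps, that visits $m_j$ different
faults.  The times of these faults lie strictly between $t_j-7m_j$ and
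$t_j$.

Select the first exposed point among $v_0,\ldots,v_{k-1}$.  Having
selected $v_j$, select next the first exposed one whose index is at
least $j+7m_j$, as long as there is one.  The faults belonging to
different selected points are different, since their times are.  Let
$m$ be their total number.  There are at most $7m$ exposed points among
$v_0,\ldots,v_{k-1}$, hence $k\le56m$.  Now walk along
$v_0,\ldots,v_{k-1}$, and make the closed walk at each selected point.
The size of the result is between $k$ and $k+14m\le70m$.
\end{proof}

On the torus the faults repeat periodically, so only short walks can be
counted directly.  Let $\ell=\flo{n/4}$.  A {\em burst} is a dense walk
whose size $N$ satisfies $\ell\le N<2\ell$.  Every dense walk of size
at least $\ell$ contains a burst.  Indeed, cut it into pieces with
sizes in this range, and credit each fault to the piece that visits it
first.  One of the pieces must be dense.

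\begin{lemma}\label{l:prob}
In $\bZ^3$, a given point is damaged with probability at most $1/99$.
On $\bZ_n^3$, the probability that there is a burst within the times
$\le t$ is at most $\beta(n,t)$, and a given point of time $t$ is
damaged with probability at most $1/99+\beta(n,t)$.
\end{lemma}

\begin{proof}
There are at most $375^N$ walks of size $N$ from a given point, and at
most $2^N$ ways to mark the first visits to faults on each.  In
$\bZ^3$, the probability that one of these walks is dense is therefore
at most
\[
  (750\,\eps^{1/70})^N\le100^{-N}.
\]
Summing over $N\ge1$ gives the first statement.

On the torus the same estimate holds for $N<2\ell$.  Indeed, the space
coordinates along such a walk vary by less than $4\ell\le n$, so its
different points are also different on the torus.  Up to periodicity,
there are $n^3(t+1)$ starting points for a burst, and
\[
  \sum_{N\ge\ell}100^{-N}\le\tfrac{100}{99}\,100^{-(n-3)/4}
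  \le40\cdot3^{-n}.
\]
This gives the second statement.  For the third, note that the dense
walk beginning at a damaged point either has size less than $2\ell$ or
contains a burst.
\end{proof}

\section{Simulation from an arbitrary configuration}\label{s:sim}

\begin{proof}[Proof of Theorem \ref{t:sim}]
Let us first consider initial configurations of the form
$x_0[p,z]=y[z]$.  By Lemma~\ref{l:input}~(a) and induction on $t$,
every undamaged point $(p,z,t)$ then has the symbol $D^t(y)[z]$.

Proof of (a).  If $t<\lambda(n)$ then there is a configuration $y$ of
the ring with $D^t(y)[0]\ne*$.  Compare the start from this $y$ with
the blank start.  Unless the origin is damaged at time $t$, it is
non-blank in the first case and blank in the second.  By
Lemma~\ref{l:prob}, we have $d_{\{0\}}(t)\ge1-2/99-2\beta(n,t)$.

Proof of (c).  From the blank start, the origin is blank at any given
time with probability at least $98/99$.  From an immortal $y$, this
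probability is at most $1/99$.  Limit points of the time averages of
the two sequences of distributions are therefore different invariant
measures.

Proof of (b).  Suppose that there is no burst within the times $\le T$.
By Lemma~\ref{l:descent}, there is then no bad descent of length $\ge n$
within these times.  We will show that all initial configurations lead
to the same $x_T$.  In view of Lemma~\ref{l:prob}, this proves (b).
The argument has three stages, of durations $2n$, $\lambda(n)$ and $n$.

{\em The conflicts disappear.}  Let $2n\le t\le T$.  If some plane has
a conflict at time $t$ then, by periodicity, it has one of width at
most $n$.  Theorem~\ref{t:wall} with $k=2n$ would give a bad descent.
So all live points of plane $z$ at time $t$ have the same symbol.  Call
it $y_t[z]$, putting $y_t[z]=*$ if there are no such points.  This
defines a configuration $y_t$ of the ring $\bZ_n$.

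{\em The live points disappear.}  Let $2n\le t<T$, and suppose that
$y_{t+1}[z]\ne*$.  Take a live point of plane $z$ at time $t+1$.  By
Lemma~\ref{l:input}~(b), each of its three inputs is the symbol of a
live point of the corresponding plane at time $t$.  Hence
\[
  y_{t+1}[z]=f(y_t[z-1],y_t[z],y_t[z+1]).
\]
In other words, $y_{t+1}$ is $D(y_t)$ with perhaps some symbols
replaced by blanks.  The function $f$ is blank whenever an argument is.
So by induction, $y_{2n+j}$ is $D^j(y_{2n})$ with perhaps some symbols
replaced by blanks.  It follows that there are no live points at the
times from $2n+\lambda(n)=T-n$ to $T$.

{\em The differences disappear.}  Suppose that two evolutions differ at
a point of time $T$.  They use the same random choices, so if they
differ at a point of positive time then they differ at one of its
parents.  We obtain a descent of length $n$ along which they differ.
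At the times in question, each undamaged point is blank in both
evolutions.  So all points of the descent are damaged, and all but the
last are exposed.  The descent is bad, which is a contradiction.
\end{proof}

\section{Line rules with a prescribed lifetime}\label{s:life}

It remains to prove Theorem~\ref{t:life}.  It is easy to let a marked
segment of cells count up to a given number.  The difficulty is with
the rings that have no marks.  These must be erased too, although the
interior of a long marked segment must not be.  We will tell the two
cases apart by filling the interior with a sequence of irrational
density.

A non-blank symbol will consist of several fields.  Certain local
events raise an {\em alarm}, which makes the cell blank.  Once a cell
is blank, the whole ring is blank after $n$ more steps.  So we only
need to estimate the time of the first alarm, and the descriptions
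below refer to the time before it.

\subsection{Tests}

Two fields hold letters from $\{0,1,\#\}$.  The letters of the first
field stay in place, and those of the second move one cell to the right
in each step.  Thus there are two sequences $a,b$ such that at time
$t$, cell $z$ holds $a(z)$ and $b(t-z)$.  On the ring, both have period
$n$.  We call $\#$ a {\em mark}.

A {\em test} is a finite automaton with one head on $a$ and one on $b$.
In each step it reads the letter under one of the heads and advances
that head, or else it stops, or it rejects.  The cells can run a test.
If it sits in cell $z$ at time $t$ then it sees $a(z)$ and $b(t-z)$.
It advances on $a$ by moving to the next cell, and it advances on $b$
by staying where it is.

Our cells run all copies of all tests at once.  A third field holds the
{\em set} of the states of the tests present in the cell, and in every
step the initial state of each test is added to this set.  A rejection
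raises an alarm.  On the ring, each test will have been started from
each pair of head positions by time $n$.

We use the following tests.  Those of the first two kinds stop as soon
as they read a mark.

\begin{description}
\item[Balance]  In each round, read one letter of $a$ and one of $b$.
Reject if, after some round, the sums of the letters read from the two
sequences differ by more than 1.

\item[Ratio]  There is one such test for $\delta=1$ and one for
$\delta=-1$.  In each round, read a letter $u$ of $a$ and then $1+u$
letters of $b$, except that in the first round $1+u+\delta$ letters of
$b$ are read.  Let $s$ and $s'$ be the sums of the letters read from
$a$ and $b$ in the first $k$ rounds.  The number of letters read from
$b$ is then $k+s+\delta$.  Reject if, for some $k\ge1$,
\[
  \delta(s'-k)\notin\{0,1,2\}.
\]

\item[Spacing]  Read a letter of $a$, and stop if it is not a mark.
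Otherwise read one letter of $a$ and one of $b$ in each round, up to
and including the round in which the next mark of $a$ is read.  Reject
unless exactly one mark was read from $b$.  There is a second such
test, with the roles of $a$ and $b$ exchanged.
\end{description}
Each of these needs only a bounded counter.

Let $\varphi=(\sqrt5-1)/2$, so that $\varphi+\varphi^2=1$, and let
\[
  g(i)=\flo{(i+1)\varphi}-\flo{i\varphi}.
\]

\begin{lemma}\label{l:pass}
If every block of $a$ or $b$ that contains no mark is a block of $g$
then the balance and ratio tests never reject.
\end{lemma}

\begin{proof}
The sum of $k$ consecutive terms of $g$ has the form $\varphi k+\theta$
with $|\theta|<1$.  Two such sums differ by less than 2, so the balance
test does not reject.  In the ratio test we have $s=\varphi k+\theta$
and $s'=\varphi(k+s+\delta)+\theta'$, with $|\theta|,|\theta'|<1$.
Hence
\[
  \delta(s'-k)=\varphi(1+\delta\theta)+\delta\theta'.
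\]
This integer is greater than $-1$ and less than $2\varphi+1<3$.
\end{proof}

\begin{lemma}\label{l:marks}
Suppose that a configuration of the ring $\bZ_n$ produces no blank up
to time $10n$.  Then there is an $m\le n$ such that in each of $a$ and
$b$, the marks occupy exactly one residue class modulo $m$.
\end{lemma}

\begin{proof}
Each test used below rejects within $6n+2$ steps, so it raises an alarm
by time $10n$.

Suppose that one of the sequences, say $a$, has marks.  Let $m\le n$ be
the distance between two consecutive ones.  By the spacing test, every
block of $b$ of length $m$ contains exactly one mark.  So the marks of
$b$ form a residue class modulo $m$.  The other spacing test now gives
the same for $a$.

Suppose that there are no marks.  If $a$ and $b$ have different sums
over a period then the balance test rejects within $2n$ rounds.  So let
both sums be $j$, and put $k=n+j\le2n$.  Over all starting positions,
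the average sum of $k$ consecutive letters of $a$ is $jk/n$.  The
average sum of $n+k$ consecutive letters of $b$ is $j+jk/n$.  Since
$\varphi$ is irrational, we have $jk\ne n^2$.

If $jk<n^2$ then $a$ has a block of length $k$ with sum $s\le n-1$, and
$b$ has a block of length $n+k$ with sum at most $k-1$.  Start the
ratio test with $\delta=1$ at these two blocks.  In $k$ rounds it reads
$k+s+1\le n+k$ letters of $b$.  So $s'\le k-1$, and it rejects by round
$k$.

If $jk>n^2$ then $a$ has a block of length $k$ with sum $s\ge n+1$, and
$b$ has a block of length $n+k$ with sum at least $k+1$.  Start the
ratio test with $\delta=-1$ at these blocks.  In $k$ rounds it reads
$k+s-1\ge n+k$ letters of $b$.  So $s'\ge k+1$, and again it rejects by
round $k$.
\end{proof}

\subsection{The timer}

Let us call the marks of $a$ {\em posts}, and the marks of $b$ {\em
runners}.  The behavior of the timer matters only if they are spaced as
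in Lemma~\ref{l:marks}.  In that case, a post and the $m-1$ cells after
it form a {\em segment}.  Every $m$ steps a runner arrives at the post,
and then crosses the segment.  We call this a {\em lap}.

Let $B$ and $c$ be as in the definition of the constructibility of $h$.
Each cell gets a field holding a state of $B$, and each segment runs
its own copy of $B$ on these fields.  Each cell also gets a bit, and
the bits of a segment form its {\em counter}, lowest digit first.  The
post keeps a lap number modulo $c+3$.  It increases this number
whenever a runner arrives, and gives the runner a copy.  The runner
acts as follows.

\begin{itemize}
\item In lap 0, it puts each cell of $B$ to sleep as it passes.  The
cells behind it stay asleep, since none of them has a left neighbor in
the segment that is awake.
\item At the beginning of lap 1, it puts the first cell into the start
state of $B$.
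\item In lap $c+2$, it adds 1 to the counter, and compares the result
with the number formed by the output bits of $B$.  For this it needs to
carry only a bounded amount of information, which is initialized at the
post.  At the end of the segment it raises an alarm if the result,
including a final carry, is at least as large as that number.
\end{itemize}

The laps $0,\ldots,c+2$ form an {\em epoch}.  In every complete epoch,
whatever came before it, $B$ is started correctly and runs for more
than $cm$ steps before its output is read.  So the number used in the
comparison is $h(m)$.  This completes the definition of $D$.  All its
actions involve only nearest neighbors.

\begin{proof}[Proof of Theorem \ref{t:life}]
Take any configuration of $\bZ_n$.  If there is no blank up to time
$10n$ then the marks are spaced as in Lemma~\ref{l:marks}.  A complete
epoch begins within the first $(c+3)m$ steps.  Each complete epoch
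increases the counter, so there is an alarm by the end of the $h(m)$th.
Since $m\le n$ and $h$ is nondecreasing, we get
\[
  \lambda(n)\le10n+(c+3)n(h(n)+1)+n\le C'nh(n)
\]
for a suitable constant $C'$.

For the lower bound, let both $a$ and $b$ repeat the word
$\#\,g(1)\cdots g(n-1)$.  Start with no tests present, with the counter
at 0, and with the runner beginning lap 0.  The spacing tests do not
reject, and by Lemma~\ref{l:pass}, neither do the others.  So the first
alarm comes at the end of the $h(n)$th epoch, which shows
$\lambda(n)\ge nh(n)$.

Finally, on the infinite line take $a=b=g$, again with no tests present
at the start.  No test ever rejects.  There are no runners, so the
timer raises no alarm either.  This configuration is immortal.
\end{proof}

\section{Conclusion}

Theorem~\ref{t:sim} locates the loss of information more precisely than
the main theorem says.  When $h$ is unbounded, a single site remembers
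well until time $\lambda(n)$, and the whole torus has forgotten after a
further time $3n$, which is negligible in comparison.  The noise has no
part in setting this schedule.  We have made no attempt to get a
realistic bound on $\eps$.

The same proof works in more than three dimensions, with a smaller
$\eps$, if the rule ignores the extra coordinates.  We leave the
problem open in dimensions one and two, where there is no room for both
the line rule and the planes that protect it.

We also leave open the case of continuous time.  Lemma~\ref{l:meet}
compares two votes held at the same moment in different places, and
this is what keeps Toom's rule from narrowing a wall.  With
asynchronous updates, a substitute for it would be needed.

\medskip
\noindent{\em Key words:} Cellular automata, Toom's rule, relaxation
time, mixing time, spectral gap.

\end{document}
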